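\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\U}{\mathfrak U}
\newcommand{\K}{\mathrm K}
\newcommand{\kk}{\mathrm k}
\newcommand{\R}{\mathrm R}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\cRV}{\mathcal{RV}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Inv}{\widetilde{\operatorname{Inv}}}
\newcommand{\doms}{\ge_{\mathrm D}}
\newcommand{\domeq}{\sim_{\mathrm D}}
\newcommand{\CS}{\operatorname{CS}^{\mathrm{inv}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rv}{rv}
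\DeclareMathOperator{\res}{res}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{ass}[defin]{Assumption}
\newtheorem{question}[defin]{Question}
\theoremstyle{plain}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{The domination monoid in henselian valued fields with imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, in every $\cRV$-expansion of a benign valued field, the domination monoid of all imaginary sorts is that of the imaginaries of $\cRV$. This answers a question of Hils and Mennuni. For types in infinitely many variables, we obtain a reduction to leading terms, and one to the residue rings and value group, in every henselian valued field of characteristic $0$, regardless of ramification. We deduce Ax--Kochen--Ershov decompositions with imaginaries, and prove that a tame field of positive characteristic admits one if and only if it is Kaplansky.
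\end{abstract}
\maketitle

The domination monoid $\Inv(\U)$ originates in the work of Haskell, Hrushovski and Macpherson~\cite{hhm}, who decomposed it, in algebraically closed valued fields, into a factor from the residue field $\kk$ and one from the value group $\Gamma$. The real closed case was treated in~\cite{ehm,men22}. Both results cover all imaginary sorts. Hils and Mennuni~\cite{hm} then considered the \emph{benign} valued fields: those which are henselian of equicharacteristic $0$, algebraically closed, or algebraically maximal Kaplansky of positive characteristic. They reduced $\Inv(\U)$ to the leading term structure $\cRV$, but only for types in the real sorts, and asked for conditions under which the reduction persists in the geometric sorts, or in $T^\eq$~\cite[Question~6.21]{hm}. We show that no condition is needed.

Recall that $\Inv(\U)$ is the poset of invariant types over a monster model $\U$ modulo domination-equivalence. It is a monoid when the Morley product $\otimes$ respects the domination preorder $\doms$. Its analogue for types in at most $\kappa$ variables, $\kappa$ a small infinite cardinal, is denoted by $\Inv_\kappa(\U)$. We write $X\simeq Y$ to say that the natural map $Y\to X$ is an isomorphism of posets, and that $\otimes$ respects $\doms$ in $X$ if and only if it does in $Y$ (in each factor, if $Y$ is a product). In that case the map is an isomorphism of monoids.

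\begin{alphthm}[Theorem~\ref{thm:rv}]\label{A}
In every $\cRV$-expansion of a benign valued field we have $\Inv(\U^\eq)\simeq\Inv(\cRV^\eq(\U))$, and likewise for every $\Inv_\kappa$.
\end{alphthm}

In mixed characteristic one replaces $\cRV$ by the family $\cRV_*$ of higher leading term structures. The reduction to $\cRV_*$ in~\cite{hm} assumes the existence of enough saturated maximal models, and the infinitely ramified case is left open there as Problem~7.8. Our proof does not use maximal models. Let $\cS$ consist of the residue rings $\cO/n\m$ and of $\Gamma$, linked by the truncated valuations.

\begin{alphthm}[Theorems~\ref{thm:rv} and~\ref{thm:S}]\label{B}
In every $\cRV_*$-expansion of a henselian valued field of characteristic $0$ we have $\Inv_\kappa(\U)\simeq\Inv_\kappa(\cRV_*(\U))$ and $\Inv_\kappa(\U^\eq)\simeq\Inv_\kappa(\cRV_*^\eq(\U))$. If the extra structure only involves $\cS$, then $\Inv_\kappa(\U^\eq)\simeq\Inv_\kappa(\cS^\eq(\U))$.
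\end{alphthm}

Infinite tuples are needed here already for Witt vectors~\cite[Remark~7.6]{hm}. Theorem~\ref{B} reduces Problem~7.8, for such tuples, to the residue rings and the value group; we do not compute the monoid of infinitely ramified residue rings. When the two parts of $\cS$ do not interact, we get a product.

\begin{alphthm}[Corollary~\ref{co:prod}]\label{C}
In a benign valued field, possibly enriched on $\kk$ and, separately, on $\Gamma$,
\[\Inv_\kappa(\U^\eq)\simeq\Inv_\kappa(\kk^\eq(\U))\times\Inv_\kappa(\Gamma^\eq(\U)).\]
If all $\kk^\times/(\kk^\times)^m$ are finite, the same holds for finitary types.
\end{alphthm}

The last assertion cannot be stated without some finiteness hypothesis (Example~\ref{eg:fin}). In positive characteristic, the natural class in which to look for a generalisation of Theorem~\ref{C} is that of tame fields, where the classical Ax--Kochen--Ershov principles hold~\cite{kuh16}. It turns out that there is none.

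\begin{alphthm}[Theorem~\ref{thm:tame}]\label{D}
A nontrivially valued tame field of characteristic $\pp>0$ satisfies the first conclusion of Theorem~\ref{C} if and only if it is Kaplansky. In $\mathbb F_\pp((\mathbb Q))$, the conclusion of Theorem~\ref{A} fails as well, even for the real sorts.
\end{alphthm}

Earlier results on domination in imaginary sorts go through resolutions of the geometric sorts~\cite{hhm,ehm,ehs}; see~\cite{vic} for residue field domination in the field sort. The classifications of imaginaries in~\cite{hrk,rkv} require hypotheses on the value group, and do not apply to arbitrary expansions of $\cRV$. We use neither resolutions nor a classification. We do borrow from~\cite{joh,hrk,rkv} the idea of approximating an imaginary by a well-behaved quantifier-free type. Those papers construct definable types. We only need invariant ones, and these exist in any expansion of a valued field, by an argument with minimal closed invariant sets. The use of separating bases goes back to~\cite{baur,hhm}, and the transfer of the monoid structure follows~\cite{hm}.

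After the preliminaries, Section~\ref{sec:iso} gives abstract criteria for a reduction to hold, and Section~\ref{sec:lift} lifts invariant imaginary types to the field. Section~\ref{sec:rv} carries out the reduction to leading terms, and Section~\ref{sec:S} that to residue rings and value group. Tame fields are the subject of Section~\ref{sec:tame}.

\section{Preliminaries}
\subsection{Notation and conventions}
Let $T$ be a complete $L$-theory with monster model $\U$. \emph{Small} means of size less than a fixed strong limit cardinal, larger than $|L|$, in which $\U$ is saturated and strongly homogeneous. Tuples come from $\U_1^\eq$, where $\U_1\succ\U$ is a monster model for which $\U$ is small. We take both models to be special, so that their reducts are strongly homogeneous too. The letters $M,N$ denote small elementary submodels of $\U$, and \emph{definable} means $\U$-definable. A \emph{$\kappa$-tuple} is a tuple of length at most $\kappa$. When a family of sorts $\cA$ is used as a set of parameters, it stands for $\cA(\U_1)$.

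A family $\cA$, equipped with some $\emptyset$-definable relations, is \emph{fully embedded} iff all definable subsets of products of its sorts are definable in the structure $\cA(\U)$. In this case $\cA^\eq$ is fully embedded in $\U^\eq$. Moreover, by compactness, for each formula $\phi(y,z)$ with $z$ in $\cA$, the map sending $y$ to a code of $\phi(y,\cA)$ is a function to $\cA^\eq$, definable over the parameters of $\phi$.

\subsection{Domination}
A type $p\in S(\U)$ is \emph{invariant} iff it is fixed by some $\Aut(\U/M)$. It then has a canonical extension $p\mid B$ to each $B\supseteq\U$, and $(a,b)\vDash p\otimes q$ iff $b\vDash q$ and $a\vDash p\mid\U b$. We write $p(x)\doms q(y)$ iff $p\cup r\vdash q$ for some type $r(x,y)$ over a small set, consistent with $p\cup q$. The associated equivalence relation is $\domeq$. We say that $\otimes$ \emph{respects} $\doms$ iff it is monotone in both arguments.

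\begin{fact}\label{fact:dom}
\begin{enumerate}
\item \cite[Lemma~1.13]{men20} If $p,q$ are $N$-invariant and $r\in S(N)$ witnesses $p\doms q$, then $(p\mid B)\cup r\vdash q\mid B$ for all $B\supseteq\U$.
\item \cite[Fact~1.1, Proposition~1.3, Subsection~1.3]{hm} Let $\cA$ be fully embedded. Suppose that each invariant $\kappa$-type $p$ comes with a $\kappa$-tuple $\tau^p$ of definable functions to $\cA$ such that, for all $p,q$, we have $p\domeq\tau^p_*p$ and $p\otimes q\domeq\tau^p_*p\otimes\tau^q_*q$. Then $\Inv_\kappa(\U)\simeq\Inv_\kappa(\cA(\U))$. The same holds for finitary types and finite tuples $\tau^p$.
\end{enumerate}
\end{fact}

\begin{rem}\label{rem:alg}
If $b,b'$ are small tuples and $b'\subseteq\acl(\U b)$, then $\tp(b/\U)\doms\tp(b'/\U)$. A witness is the type of $bb'$ over the parameters of formulas isolating the types over $\U b$ of the finite subtuples of $b'$.
\end{rem}

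\subsection{Valued fields}
Let $(\K,v)$ be a valued field, with valuation ring $\cO$ and maximal ideal $\m$. Let $\Lambda$ be either $\{1\}$ or, in characteristic $0$, the set of positive integers. For $n\in\Lambda$ put $\RV_n=\K/(1+n\m)$, with quotient map $\rv_n$, and $\R_n=\cO/n\m$. Thus $\R_1=\kk$.

The structure $\cS$ consists of the rings $\R_n$ with their transition maps, the ordered group $\Gamma$ (with $\infty$), and the maps $\R_n\to\Gamma$ sending each nonzero $x+n\m$ to $v(x)$. The structure $\cRV$ consists of $\cS$, the monoids $\RV_n$ with their transition maps, the maps $v\colon\RV_n\to\Gamma$, and the maps $\res_n\colon\RV_n\to\R_n$ sending $\rv_n(x)$ to $x+n\m$ if $x\in\cO$, and to $0$ otherwise. The usual partial addition on $\RV_n$ is definable from these: divide by the term of least value and apply $\res_n$. For $\Lambda\ne\{1\}$, this is the structure called $\cRV_*$ above. An \emph{$\cRV$-expansion}, respectively \emph{$\cS$-expansion}, adds arbitrary structure on $\cRV$, respectively $\cS$.

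Let $w$ be the coarsening of $v$ with valuation ring $\cO_w=\cO[\Lambda^{-1}]$. Its maximal ideal is $\m_w=\bigcap_{n\in\Lambda}n\m$, and $w(x)\ge w(y)$ if and only if $v(nx)\ge v(y)$ for some $n\in\Lambda$. If $\Lambda=\{1\}$, then $w=v$.

\begin{ass}\label{ass}
In Sections~\ref{sec:rv} and~\ref{sec:S}, $T$ is a complete $\cRV$-expansion of a theory of valued fields with the following properties.
\begin{enumerate}
\item[(QE)] Every formula $\phi(x,z)$, with $x$ in $\K$ and $z$ in $\cRV$, is equivalent to one of the form $\psi(\rv_{n_1}(f_1(x)),\dots,\rv_{n_s}(f_s(x)),z)$, with $f_i\in\mathbb Z[x]$ and $\psi$ a formula of $\cRV$.
\item[(AM)] $(\K(\U),w)$ is algebraically maximal.
\end{enumerate}
\end{ass}

By (QE), $\cRV$ is fully embedded. With $\Lambda=\{1\}$, the assumption holds in all $\cRV$-expansions of benign fields, by~\cite{bas,kuh94}; see~\cite[Fact~6.2]{hm}. With $\Lambda\neq\{1\}$, it holds in all $\cRV$-expansions of henselian fields of characteristic $0$. Indeed, (QE) is~\cite[Theorem~B]{bas} or~\cite[Proposition~4.3]{fle}, and $w$ is henselian of residue characteristic $0$, hence algebraically maximal.

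\section{Isolation over fully embedded sorts}\label{sec:iso}
In this section $T$ is arbitrary and $\cA$ is fully embedded.

\begin{defin}
A tuple $e$ is \emph{$\kappa$-isolated over $\cA$} iff $\tp(e/\U\cA)$ is implied by at most $\kappa$ of its formulas. An \emph{$\cA$-chart} for $\tp(e/\U)$ is a small tuple $\tau$ of definable functions to $\cA$ such that $\tau(e')=\tau(e)$ implies $e'\equiv_{\U\cA}e$.
\end{defin}

By homogeneity of $\U_1$, being a chart does not depend on the realisation $e$. Unlike invariance, isolation behaves well under images.

\begin{lemma}\label{lem:iso}
Let $a,e$ be $\kappa$-tuples.
\begin{enumerate}
\item If $a$ is $\kappa$-isolated over $\cA$ and $e\subseteq\dcl^\eq(\U a)$, then $e$ is $\kappa$-isolated over $\cA$.
\item If $e$ is $\kappa$-isolated over $\mathcal B\supseteq\cA$, and all $\kappa$-tuples from $\mathcal B$ are $\kappa$-isolated over $\cA$, then so is $e$.
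\item If $e$ is $\kappa$-isolated over $\cA$, then $\tp(e/\U)$ has an $\cA^\eq$-chart of length at most $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\Sigma(x)$ isolates $\tp(a/\U\cA)$ and $e=g(a)$, use $\exists x\,(\Sigma(x)\wedge y=g(x))$, which can be expressed by $\kappa$ formulas.

(2) Let $\Sigma(y,b)$ isolate $\tp(e/\U\mathcal B)$, with $b$ a $\kappa$-tuple from $\mathcal B$, and let $\Sigma'(z)$ isolate $\tp(b/\U\cA)$. Then $\Sigma(y,z)\cup\Sigma'(z)$ isolates $\tp(eb/\U\cA)$, and (1) applies.

(3) Write the formulas in an isolating set as $\phi(y,c)$, with $\phi$ over $\U$ and $c$ in $\cA$. For each of them, put in $\tau$ the function sending $y$ to the code of $\phi(y,\cA)$. If $\tau(e')=\tau(e)$, then $e'$ satisfies every $\phi(y,c)$.
\end{proof}

\begin{pr}\label{pr:chart}
If every invariant $\kappa$-type has an $\cA$-chart of length at most $\kappa$, then $\Inv_\kappa(\U)\simeq\Inv_\kappa(\cA(\U))$. If every finitary invariant type $\tp(e/\U)$ has an $\cA$-chart $\tau$ such that $\tau(e)$ is algebraic over $\U$ and finitely many of its coordinates, then $\Inv(\U)\simeq\Inv(\cA(\U))$.
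\end{pr}
\begin{proof}
We check the hypotheses of Fact~\ref{fact:dom}(2). Let $\tau,\tau'$ be charts for $p,q$. Choose $N$ over which the charts are defined and $p,q$ are invariant, and let $(e_0,e_1)\vDash p\otimes q$. The type $r=\tp(e_0,\tau(e_0)/N)$ contains $y=\tau(x)$, so it witnesses both $p\doms\tau_*p$ and $\tau_*p\doms p$.

The image $(b_0,b_1)=(\tau(e_0),\tau'(e_1))$ realises $\tau_*p\otimes\tau'_*q$. To see that this type is equivalent to $p\otimes q$, it suffices to show that every $(e_0',e_1')$ with the same image realises $p\otimes q$. As $b_0$ lies in $\cA$, we have $e_1'\equiv_{\U b_0}e_1$. Hence $e_1'\vDash q$ and $b_0\vDash\tau_*p\mid\U e_1'$. Since $(e_0',b_0)\vDash r$, Fact~\ref{fact:dom}(1) gives $e_0'\vDash p\mid\U e_1'$.

In the finitary case, Remark~\ref{rem:alg} allows us to replace $\tau,\tau'$ by finite subtuples in both equivalences.
\end{proof}

The next lemma will provide these finite subtuples.

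\begin{defin}
An imaginary $e$ is \emph{$\cA$-bounded over $N$} iff there is $\phi(y,c)\in\tp(e/N\cA)$ such that the realisations of $\tp(e/N)\cup\{\phi(y,c)\}$ have only a small number of types over $N\cA$.
\end{defin}

\begin{lemma}\label{lem:fg}
If $e$ is $\cA$-bounded over $N$, then there is a single $b_0\in\dcl^\eq(Ne)\cap\cA^\eq$ such that $\acl^\eq(Ne)\cap\cA^\eq\subseteq\acl^\eq(Nb_0)$.
\end{lemma}
\begin{proof}
Take $\phi(y,c)$ as in the definition, with $\phi$ over $N$ and $c$ in $\cA$, and let $b_0$ code $\phi(e,\cA)$. Let $b\in\acl^\eq(Ne)\cap\cA^\eq$. Replacing $b$ by the code of its finite orbit over $Ne$, we may assume $b=g(e)$ with $g$ an $N$-definable function. If $\sigma\in\Aut(\U_1/Nb_0)$, then $\sigma(e)$ satisfies $\phi(y,c)$, and $\sigma(b)=g(\sigma(e))$ is determined by $\tp(\sigma(e)/N\cA)$. So the orbit of $b$ over $Nb_0$ is small, hence finite.
\end{proof}

\section{Lifting invariant types}\label{sec:lift}
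Let $x$ be a small tuple of variables. Call $Z\subseteq S_x(\U)$ \emph{$M$-minimal} iff it is minimal among the nonempty closed $\Aut(\U/M)$-invariant sets. By compactness and Zorn's Lemma, every nonempty closed invariant set contains such a $Z$. A family of sets is \emph{laminar} iff any two of its members are nested or disjoint.

\begin{lemma}\label{lem:laminar}
Let $Z$ be $M$-minimal, and $\mathcal L$ an $\Aut(\U/M)$-invariant laminar family of relatively clopen subsets of $Z$. Then $\mathcal L\subseteq\{\emptyset,Z\}$.
\end{lemma}
\begin{proof}
Suppose that $\mathcal L'=\mathcal L\setminus\{\emptyset,Z\}$ is nonempty. Its union is open, nonempty and invariant, so it equals $Z$. By laminarity, lying in a common member of $\mathcal L'$ is an equivalence relation on $Z$. The classes are open, so there are finitely many, and they are clopen. Each class is the union of a chain in $\mathcal L'$, hence belongs to $\mathcal L'$ by compactness.

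Write one of the classes as $Z_c=Z\cap[\phi(x,c)]$, and let $c'\equiv_Mc$ be in $\U$. As $M$ is a model, there are $c_0,c_1,\ldots$ in $\U$ such that both $c,c_0,c_1,\ldots$ and $c',c_0,c_1,\ldots$ are $M$-indiscernible. Each $Z_{c_i}$ is a class, so two of them coincide. By indiscernibility and invariance of $Z$ we get $Z_c=Z_{c_0}=Z_{c'}$. Thus $Z_c$ is a nonempty proper closed invariant subset of $Z$, a contradiction.
\end{proof}

Now let $T$ be any expansion of a theory of valued fields.

\begin{defin}
A tuple $a$ from $\K(\U_1)$ is \emph{$v$-invariant over $M$} iff the relation $v(f(a))\ge v(g(a))$ between polynomials $f,g\in\K(\U)[x]$ is preserved by $\Aut(\U/M)$, acting on coefficients.
\end{defin}

\begin{thm}\label{thm:lift}
Let $x$ be a small tuple of $\K$-variables and $Z\subseteq S_x(\U)$ be $M$-minimal. Then all types in $Z$ agree on all formulas $v(f(x))\ge v(g(x))$. Consequently, if $\pi$ is a tuple of $\emptyset$-definable functions and $e=\pi(a_0)$ has $M$-invariant type over $\U$, with $a_0$ a small tuple from $\K$, then $e=\pi(a)$ for some $a$ which is $v$-invariant over $M$.
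\end{thm}
\begin{proof}
Call a formula \emph{decided} iff it belongs to all types in $Z$ or to none. We show, by induction on the dimension, that comparisons of values are decided in every subspace of $\K(\U)[x]$ spanned by finitely many monomials. Assume this for $W$, and let $\mu$ be a further monomial.

For $h,g\in W$, consider the subsets of $Z$ defined by $v(\mu-h)\ge v(g)$ and by $v(\mu-h)>v(g)$. They form an invariant family, and we claim that it is laminar. Take two members, with data $(h,g)$ and $(h',g')$. Since comparisons in $W$ are decided, we may assume that either $v(g')>v(g)$ throughout $Z$, or $v(g')=v(g)$ throughout $Z$ and the second inequality is strict if the first is. If the two sets have a common point then, at that point, the first inequality holds with $h'-h$ in place of $\mu-h$. This is a comparison in $W$, so it holds throughout $Z$, and the second set is contained in the first.

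By Lemma~\ref{lem:laminar}, all comparisons between an element of $W$ and some $\lambda(\mu-h)$, with $\lambda\in\K(\U)^\times$, are decided. It remains to compare $\lambda(\mu-h)$ with $\lambda'(\mu-h')$. If $\mu-h$ or $\mu-h'$ has the same value as $h-h'$, which is decided, we replace it by $h-h'\in W$. Otherwise $v(\mu-h)=v(\mu-h')\ne\infty$, and we only have to compare $v(\lambda)$ with $v(\lambda')$.

For the last assertion, the set of $q\in S_x(\U)$ with $\pi_*q=\tp(e/\U)$ is nonempty, closed and invariant. Let $a$ realise a type in an $M$-minimal subset of it. By the first part $a$ is $v$-invariant over $M$, and after applying an automorphism over $\U$ we have $\pi(a)=e$.
\end{proof}

\section{Reduction to leading terms}\label{sec:rv}
Assumption~\ref{ass} is now in force. A \emph{$w$-ball} is a coset of an $\cO_w$-submodule of $\K(\U)$, and a \emph{nest} is a nonempty chain of $w$-balls. The following lemma takes the place of maximal models.

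\begin{lemma}\label{lem:nest}
Every $\Aut(\U/M)$-invariant nest $\cN$ has nonempty intersection.
\end{lemma}
\begin{proof}
Suppose not, so that $\cN$ has no least element. If $B'\subsetneq B$ are in $\cN$, $c\in B'$ and $c'\in B\setminus B'$, then
\begin{equation}\label{eq:balls}
B'\subseteq\{x\mid v(x-c)>v(c'-c)\}\subseteq B.
\end{equation}
The middle set is definable. By saturation, no small subfamily of $\cN$ is coinitial, so every small subfamily has a lower bound in $\cN$.

We claim that for every $f\in\K(\U)[X]$ there is $B\in\cN$ on which all $\rv_n(f(x))$ are constant. Choose a coinitial strictly decreasing sequence $(B_i)$ in $\cN$, indexed by a limit ordinal, and $c_i\in B_i\setminus B_{i+1}$. Then $(c_i)$ is pseudo-Cauchy for $w$, with no pseudolimit in $\K(\U)$. By (AM) and~\cite[Theorems~2 and~3]{kap}, it is of transcendental type and has no pseudolimit in the algebraic closure, to which we extend $w$. So for each root $\alpha$ of $f$ there is $i$ with $w(\alpha-c_i)<w(c_{i+1}-c_i)$. For $x\in B_{i+1}$ we have $w(x-c_i)=w(c_{i+1}-c_i)$, whence $w\bigl(\frac{x-\alpha}{c_i-\alpha}-1\bigr)>0$. Multiplying over the roots, $f(x)$ is constant modulo $1+\m_w$ on some $B\in\cN$. This proves the claim.

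Apply the claim to all $f\in\K(M)[X]$ and take a lower bound $B\in\cN$ of the resulting balls. By (QE), all elements of $B$ have the same type over $M\cup\Gamma(\U)$. Take $B',c,c'$ as in~\eqref{eq:balls}, and put $\gamma=v(c'-c)$. Some $\sigma\in\Aut(\U/M)$ sends $(c,\gamma)$ to $(c',\gamma)$. Then $B'$ and $\sigma(B')$ lie in the open balls of radius $\gamma$ around $c$ and $c'$ respectively. These are disjoint, although both $B'$ and $\sigma(B')$ belong to $\cN$.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $a$ be $v$-invariant over $M$. Every subspace of $\K(\U)[x]$ spanned by finitely many monomials has a basis $f_1,\dots,f_m$ such that, for all $d\in\K(\U)^m$,
\begin{equation}\label{eq:sep}
w\Bigl(\sum_i d_if_i(a)\Bigr)=\min_i w(d_if_i(a)).
\end{equation}
\end{lemma}
We allow $f_i(a)=0$.
\begin{proof}
Write $w(f)$ for $w(f(a))$. The relation $w(f)\ge w(g)$ is preserved by $\Aut(\U/M)$. Suppose that $W$ has a basis $f_1,\dots,f_m$ as required, with coefficients in some $N\supseteq M$, and let $\mu$ be a further monomial. For $h=\sum_ih_if_i\in W$, put
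\[C_h=\Bigl\{d\in\K(\U)^m\Bigm| w\Bigl(\mu-\sum_id_if_i\Bigr)\ge w(\mu-h)\Bigr\}.\]
These sets form a chain. By~\eqref{eq:sep}, $C_h$ is the product of the $w$-balls
\[B_{h,i}=\{d_i\mid w((d_i-h_i)f_i)\ge w(\mu-h)\}.\]
For each $i$, the nest $\{B_{h,i}\mid h\in W\}$ is $\Aut(\U/N)$-invariant. By Lemma~\ref{lem:nest} some $d$ lies in every $C_h$. Then $f_{m+1}=\mu-\sum_id_if_i$ has maximal value in $\mu+W$. Hence $w(f_{m+1}+g)=\min\{w(f_{m+1}),w(g)\}$ for all $g\in W$, and $f_1,\dots,f_{m+1}$ satisfy~\eqref{eq:sep}.
\end{proof}

\begin{pr}\label{pr:isorv}
If the $\kappa$-tuple $a$ is $v$-invariant over $M$, then $\tp(a/\U)$ has an $\cRV$-chart of length at most $\kappa$ consisting of functions $\rv_n\circ f$, with $f\in\K(\U)[x]$. Every $\kappa$-tuple of imaginaries with invariant type over $\U$ is $\kappa$-isolated over $\cRV$.
\end{pr}
\begin{proof}
For each finite set of monomials choose a basis as in Lemma~\ref{lem:basis}. Let $\tau$ list the functions $\rv_n\circ f$, for $n\in\Lambda$ and $f$ in one of these bases. Suppose that $\tau(a')=\tau(a)$, and write a given polynomial as $g=\sum_id_if_i$ in one of the bases. We have $f_i(a')=f_i(a)(1+\varepsilon_i)$ with $\varepsilon_i\in\m_w$, so
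\[g(a')-g(a)=\sum_id_if_i(a)\varepsilon_i\in g(a)\m_w\]
by~\eqref{eq:sep}. Thus $\rv_n(g(a'))=\rv_n(g(a))$ for all $n$ and $g$, and (QE) gives $a'\equiv_{\U\cRV}a$.

In particular, $a$ is $\kappa$-isolated over $\cRV$. Every sort of $T^\eq$ is the image of a subset of a power of $\K$ under an $\emptyset$-definable map. So the second assertion follows from Theorem~\ref{thm:lift} and Lemma~\ref{lem:iso}(1).
\end{proof}

To pass to finitary types, we choose a second lift, this time of maximal rank. For a finite tuple $a$ from $\K$, let $r_N(a)$ be the sum of the residual transcendence degree and the relative rational rank of the extension $\K(N)(a)/\K(N)$, with respect to $v$. By the Abhyankar inequality, $r_N(a)\le|a|$.

\begin{pr}\label{pr:bddrv}
Suppose that $\Lambda=\{1\}$, or that all $\R_n$ are finite.
\begin{enumerate}
\item For every finite tuple $a$ from $\K$ there is a finite tuple $\bar f$ from $\K(N)[x]$ with the following property. Put $c=\rv_1(\bar f(a))$. If $\rv_1(\bar f(a'))=c$ and $r_N(a')\le r_N(a)$, then $\rv_n(g(a'))\in\acl(Nc)$ for all $n\in\Lambda$ and $g\in\K(N)[x]$.
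\item Every imaginary is $\cRV$-bounded over every $N$.
\end{enumerate}
\end{pr}
\begin{proof}
(1) Choose rational functions over $\K(N)$ whose values at $a$ give a residual transcendence basis and a maximal family of values rationally independent over $\Gamma(N)$. Let $\bar f$ list their numerators and denominators. Let $H$ be the group generated by $\RV_1^\times(N)$ and $c$. For $a'$ as in the statement, $H$ is contained in $\rv_1(\K(N)(a'))$, and already accounts for rank $r_N(a)$. So the value group of $\K(N)(a')$ is torsion over $v(H)$, and its residue field is algebraic over $\kk(N)(H\cap\kk^\times)$. Hence each nonzero $\rv_1(g(a'))$ has a positive power in $\acl(Nc)$. As $\RV_1^\times$ has finite $m$-torsion for each $m$, we get $\rv_1(g(a'))\in\acl(Nc)$. If $\R_n$ is finite, then $\RV_n\to\RV_1$ has finite fibres, and we are done.

(2) Write $e=\pi(a)$, with $\pi$ an $\emptyset$-definable map and $r_N(a)$ maximal among the preimages of $e$. With $\bar f,c$ as in (1), let
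\[\phi(y,c)\quad\text{be}\quad\exists x\,\bigl(\pi(x)=y\wedge\rv_1(\bar f(x))=c\bigr).\]
Let $e'\equiv_Ne$ satisfy $\phi(y,c)$, with witness $a'$. Since $a'$ is conjugate over $N$ to a preimage of $e$, we have $r_N(a')\le r_N(a)$. By (QE), $\tp(a'/N\cRV)$ is determined by the map $(n,g)\mapsto\rv_n(g(a'))$, which by (1) takes values in $\acl(Nc)$. So there are at most $2^{|N|+|L|}$ possibilities for this type, hence for $\tp(e'/N\cRV)$.
\end{proof}

\begin{thm}[Theorem~\ref{A}]\label{thm:rv}
Under Assumption~\ref{ass},
\[\Inv_\kappa(\U)\simeq\Inv_\kappa(\cRV(\U))\quad\text{and}\quad\Inv_\kappa(\U^\eq)\simeq\Inv_\kappa(\cRV^\eq(\U)).\]
If $\Lambda=\{1\}$, or all $\R_n$ are finite, then both statements also hold for finitary types.
\end{thm}
\begin{proof}
We apply Proposition~\ref{pr:chart}, first in $T^\eq$. Invariant $\kappa$-types have $\cRV^\eq$-charts of length at most $\kappa$, by Proposition~\ref{pr:isorv} and Lemma~\ref{lem:iso}(3). If $e$ is finite and its chart $\tau$ is defined over $N$, then Proposition~\ref{pr:bddrv}(2) and Lemma~\ref{lem:fg} give $b_0\in\dcl^\eq(Ne)\cap\cRV^\eq$ with $\tau(e)\subseteq\acl^\eq(Nb_0)$. Add to $\tau$ a function sending $e$ to $b_0$.

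In $T$, write a tuple with invariant type as $(a,z)$, with $a$ in $\K$ and $z$ in $\cRV$. Then $a$ is $v$-invariant, and the chart from Proposition~\ref{pr:isorv}, together with the identity on $z$, is an $\cRV$-chart. In the finitary case, add to it $\rv_1\circ\bar f$ and use Proposition~\ref{pr:bddrv}(1) with $a'=a$.
\end{proof}

\section{Residue rings and value group}\label{sec:S}
In this section $T$ is moreover an $\cS$-expansion. For real tuples, the corresponding step in~\cite{hm} relies on quantifier elimination for pure short exact sequences~\cite{acgz}. Under infinite ramification the addition on $\RV_n$ does not live on the kernel of $v$, so we use instead the classical technique of twisting a splitting.

We work in $\U_1$. Let $\Delta$ be the smallest convex subgroup containing $v(\Lambda)$, and $\RV_\infty=\K^\times/(1+\m_w)$. We identify elements of $\K^\times$ with their classes. The subgroup $v^{-1}(\Delta)$ of $\RV_\infty$ is the multiplicative group of the residue field $\kk_w$ of $w$. Let $G=v^{-1}(0)$. By saturation $\cO/\m_w=\varprojlim\R_n$. So every automorphism $\alpha$ of the structure $\cS$ acts on $\kk_w$, with $v\circ\alpha=\alpha\circ v$.

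The group $G$ is the quotient of a definable group by a countable intersection of definable subgroups. By saturation, every countable finitely solvable system of linear equations over $G$ is solvable, so $G$ is pure-injective; see~\cite[Chapter~2]{prest}. This has the following consequence.
\begin{quote}
$(*)$ If $A\le B$ are abelian groups, and a homomorphism $h\colon A\to G$ sends $A\cap mB$ into $G^m$ for all $m\ge1$, then $h$ extends to $B$.
\end{quote}
Indeed, the hypothesis makes $G$ pure in the pushout of $B$ and $G$ over $A$, hence a direct summand. Note also that $G\cap\RV_\infty^m=G^m$, as $\Gamma$ is torsion-free.

\begin{lemma}\label{lem:twist}
Let $\alpha\in\Aut(\cS)$ and $\kk_w^\times\le H\le\RV_\infty$. Let $\theta\colon H\to\RV_\infty$ be a homomorphism which agrees with $\alpha$ on $\kk_w^\times$, satisfies $v\circ\theta=\alpha\circ v$, and sends $H\cap\RV_\infty^m$ into $\RV_\infty^m$ for all $m\ge1$. Then $\theta$ extends to an automorphism of $\RV_\infty$ which, together with $\alpha$, induces an automorphism of $\cRV$.
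\end{lemma}
\begin{proof}
By $(*)$ there is a section $s\colon\Gamma\to\RV_\infty$ of $v$ which is a homomorphism. For $g\in G$, put $\theta_0(gs(\gamma))=\alpha(g)s(\alpha(\gamma))$. On $H$, the quotient $\theta/\theta_0$ takes values in $G$ and is trivial on $G$, so it equals $h\circ v$ for a homomorphism $h\colon v(H)\to G$. If $m\,v(\eta)\in v(H)$, then $\eta^m\in H$, and $h(m\,v(\eta))=\theta(\eta^m)/\theta_0(\eta)^m\in G^m$. By $(*)$, $h$ extends to $\Gamma$.

Now $\theta_0\cdot(h\circ v)$ extends $\theta$, and is bijective because it induces $\alpha$ on $G$ and on $\Gamma$. It preserves the kernel of $G\to\R_n^\times$, so it descends to $\RV_n$. It commutes with $\res_n$, since it agrees with $\alpha$ on $\kk_w^\times$ and $\res_n$ vanishes on elements with value outside $\Delta$. The remaining structure is clearly preserved.
\end{proof}

By (QE), an automorphism of $\cRV$ that fixes $\cRV(F)$ pointwise, for some $F\prec\U_1$, is elementary over $F$.

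\begin{co}\label{co:fe}
The structure $\cS$ is fully embedded.
\end{co}
\begin{proof}
Let $D$ be an $N$-definable subset of a product of sorts of $\cS$, and let $\alpha\in\Aut(\cS)$ fix $\cS(N)$. On $H=\kk_w^\times\cdot\K(N)^\times$ put $\theta(\rho d)=\alpha(\rho)d$. This is well-defined, as $\alpha$ fixes the elements of $\K(N)^\times$ with value in $\Delta$. Suppose that $\rho d=\eta^m$. Then $v(d)\in\Delta+m\Gamma$, so by elementarity there is $\eta_0\in\K(N)^\times$ with $v(d/\eta_0^m)\in\Delta$. Hence $\eta/\eta_0\in\kk_w^\times$, and $\theta(\rho d)=(\alpha(\eta/\eta_0)\eta_0)^m$. By Lemma~\ref{lem:twist}, $\alpha$ is elementary over $N$, so it preserves $D$. By strong homogeneity of $\cS$ and compactness, $D$ is definable in $\cS$ over $\cS(N)$.
\end{proof}

Write $\rv(a)$ for $(\rv_n(a))_{n\in\Lambda}$, and let $G^0=\{1\}$.

\begin{lemma}\label{lem:crit}
Let $F\prec\U_1$, and let $a,a'$ be tuples from $\K^\times$ with $v(a)=v(a')$. Suppose that $\mu(a')/\mu(a)\in G^m$ for all Laurent monomials $\mu$ and all $m\ge0$ such that $v(\mu(a))\in\Gamma(F)+\Delta+m\Gamma$. Then $\rv(a)\equiv_{F\cS}\rv(a')$.
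\end{lemma}
\begin{proof}
For $\rho\in\kk_w^\times$ and $d\in\K(F)^\times$, put $\theta(\rho d\mu(a))=\rho d\mu(a')$. The case $m=0$ of the hypothesis shows that $\theta$ is well-defined, and the other cases that it preserves $m$-th powers. Apply Lemma~\ref{lem:twist} with $\alpha$ the identity.
\end{proof}

\begin{pr}\label{pr:isoS}
Every $\kappa$-tuple from $\cRV^\eq$ is $\kappa$-isolated over $\cS$. Moreover, every element of $\cRV^\eq$ is $\cS$-bounded over every $N$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\Lambda=\{1\}$ and $\kk^\times/(\kk^\times)^m$ is finite for all $m\ge1$.
\item[(b)] All $\R_n$ are finite.
\end{enumerate}
\end{pr}
\begin{proof}
By Lemma~\ref{lem:iso}(1), for the first assertion it suffices to consider $\rv(a)$, with $a$ a $\kappa$-tuple from $\K^\times$. For each pair $(\mu,m)$ as in Lemma~\ref{lem:crit}, with $F=\U$, choose $d\in\K(\U)^\times$ and $\eta\in\K^\times$ such that $\rho=\mu(a)/(d\eta^m)$ has value in $\Delta$. Dividing $d$ by an element of $\Lambda$, we may assume $\rho\in\cO$. Let $\Sigma(x)$ consist of the formulas $v(x_i)=v(a_i)$ and, for each such pair and each $n\in\Lambda$, of
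\[\exists u\ne0\ \bigl(\mu(x)/(du^m)\in\rho+n\m\bigr).\]
These are at most $\kappa$ formulas over $\U\cS$. If $a'\vDash\Sigma$, by saturation there is $\eta'$ with $\mu(a')/(d\eta'^m)\in\rho+\m_w=\rho(1+\m_w)$. So $\mu(a')/\mu(a)=(\eta'/\eta)^m$ in $\RV_\infty$, and this element lies in $G^m$. By Lemma~\ref{lem:crit}, $\exists x\,(\Sigma(x)\wedge y=\rv(x))$ isolates $\tp(\rv(a)/\U\cS)$.

Now let $e=g(\rv_n(a))$, with $a$ finite and $g$ an $N$-definable function. In case (b), the fibres of $v\colon\RV_n\to\Gamma$ are finite, so the formula $\exists x\,(y=g(\rv_n(x))\wedge v(x)=v(a))$ is algebraic, and we are done.

In case (a), let $\mu_1,\dots,\mu_s$ generate the group of Laurent monomials with $v(\mu(a))\in\Gamma(N)$, and choose $d_j\in\K(N)$ of value $v(\mu_j(a))$. Add to the formula above the conditions that $\mu_j(x)/d_j$ and $\mu_j(a)/d_j$ have the same residue. Two witnesses $a',a''$ then satisfy the hypothesis of Lemma~\ref{lem:crit}, with $F=N$, as soon as, for all $i$ and $m\ge1$, the residues of $a'_i/a_i$ and $a''_i/a_i$ agree modulo $(\kk^\times)^m$. So the solutions of the formula have at most $2^{\aleph_0}$ types over $N\cS$.
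\end{proof}

\begin{thm}[Theorem~\ref{B}]\label{thm:S}
In every $\cS$-expansion satisfying Assumption~\ref{ass}, we have $\Inv_\kappa(\U^\eq)\simeq\Inv_\kappa(\cS^\eq(\U))$. In cases (a) and (b), the same holds for finitary types.
\end{thm}
\begin{proof}
By Propositions~\ref{pr:isorv} and~\ref{pr:isoS}, Corollary~\ref{co:fe} and Lemma~\ref{lem:iso}, every invariant $\kappa$-type $\tp(e/\U)$ has an $\cS^\eq$-chart $\tau$ of length at most $\kappa$, say defined over $N$. Suppose that $e$ is finite and (a) or (b) holds. By Proposition~\ref{pr:bddrv} and Lemma~\ref{lem:fg}, $\tau(e)\subseteq\acl^\eq(Nb_0)$ for some $b_0\in\dcl^\eq(Ne)\cap\cRV^\eq$. By Proposition~\ref{pr:isoS} and Lemma~\ref{lem:fg} applied to $b_0$, we get $\tau(e)\subseteq\acl^\eq(Nb_1)$ for some $b_1\in\dcl^\eq(Nb_0)\cap\cS^\eq$. Add $b_1$ to the chart. In both cases Proposition~\ref{pr:chart} applies.
\end{proof}

Let $\mathcal R$ be the family of the rings $\R_n$. For $\Lambda=\{1\}$, this is just $\kk$.

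\begin{co}[Theorem~\ref{C}]\label{co:prod}
Let $T$ be the theory of a benign valued field, with $\Lambda=\{1\}$, or of a finitely ramified henselian field of mixed characteristic, with $\Lambda\ne\{1\}$. Allow extra structure on $\mathcal R$ and, separately, on $\Gamma$. Then
\[\Inv_\kappa(\U^\eq)\simeq\Inv_\kappa(\mathcal R^\eq(\U))\times\Inv_\kappa(\Gamma^\eq(\U)).\]
In cases (a) and (b), the same holds for finitary types.
\end{co}
\begin{proof}
The maps $\R_n\to\Gamma$ take finitely many values, each $\emptyset$-definable in $\Gamma$, and their fibres are $\emptyset$-definable in $\R_n$ by divisibility. So $\cS$ is interdefinable with the disjoint union of $\mathcal R$ and $\Gamma$. A definable set in this disjoint union is a finite union of rectangles, so it has finitely many distinct fibres in either direction. Its code is interalgebraic with the pair of codes of these two finite sets of fibres, which it defines. By Remark~\ref{rem:alg} and Fact~\ref{fact:dom}(2), we may thus replace $\cS^\eq$ by the disjoint union of $\mathcal R^\eq$ and $\Gamma^\eq$. The domination monoid of a disjoint union is the product of those of its parts~\cite[Example~2.8]{hm}, and we conclude by Theorem~\ref{thm:S}.
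\end{proof}

We can now add imaginaries to the computations of~\cite{hm}. As in that paper, $\hat\kappa$ is the monoid of cardinals up to $\kappa$, and $\CS$ denotes the set of invariant convex subgroups.

\begin{co}
In each of the following theories, $\otimes$ respects $\doms$ in $\U^\eq$.
\begin{enumerate}
\item For a finite extension of $\mathbb Q_\pp$, we have $\Inv(\U^\eq)\cong\mathscr P_{<\omega}(\CS(\Gamma(\U)))$.
\item For $\mathbb C((A))$, with $A$ a nontrivial regular ordered abelian group, we have
\[\Inv_\kappa(\U^\eq)\cong\hat\kappa\times\mathscr P_{\le\kappa}(\CS(\Gamma(\U)))\times\prod_{\ell}\hat\kappa,\]
where $\ell$ ranges over the primes with $A/\ell A$ infinite.
\end{enumerate}
\end{co}
\begin{proof}
Finite sorts contribute nothing, and an algebraically closed field contributes $\hat\kappa$. The value group factor is computed in~\cite[Corollaries~3.33 and~3.34]{hm}.
\end{proof}

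The following adapts~\cite[Remark~4.17]{hm} to valued fields with imaginaries.

\begin{eg}\label{eg:fin}
The finitary part of Theorem~\ref{C} fails if its hypothesis is dropped. Let $A$ be regular, with $A/\ell A$ infinite for all primes $\ell$. Let $\kk=\mathbb C((A))$, enriched by its valuation, and $\K=\kk((\mathbb Q))$. Definably, $\K^\times/(\K^\times)^m\cong A/mA$; write $\gamma_m(x)$ for the class of $x$. Let $a$ realise a global coheir of a type over $M$ in which $v(x)$ and all $\gamma_\ell(x)$ are not realised. Then $v(a)$ and the $\gamma_\ell(a)$ lie outside $\U^\eq$.

The powers of $a$ satisfy~\eqref{eq:sep}, so by Lemma~\ref{lem:crit} the tuple $(v,(\gamma_m)_m)$ is a chart for $\tp(a/\U)$. The $\kk^\eq$-component of this type is therefore $q=\tp((\gamma_m(a))_m/\U)$. If $q$ were equivalent to a finitary type of $\kk^\eq$ then, by Theorem~\ref{C} for the valued field $\kk$, it would be equivalent to a finitary type of $A^\eq$. But $q$ involves infinitely many primes and no convex subgroup, and~\cite[Corollary~3.34]{hm} excludes this.
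\end{eg}

\section{Tame valued fields}\label{sec:tame}
A valued field of characteristic $\pp>0$ is \emph{tame} iff it is perfect and algebraically maximal. Tame fields are henselian and defectless, and have $\pp$-divisible value group. Such a field is \emph{Kaplansky} iff every nonzero additive polynomial over $\kk$ is surjective on $\kk$. In this section there is no extra structure, and we drop Assumption~\ref{ass}.

\begin{fact}\label{fact:tame}
\begin{enumerate}
\item \cite[Theorem~7.1]{kuh16} An extension of tame fields is elementary if it is so on value groups and residue fields.
\item \cite[Theorem~7.1]{kuh16} Let $F'$ and $F^*$ be tame, with $F^*$ being $|F'|^+$-saturated, and let $F$ be a common defectless subfield. Suppose that $\Gamma(F')/\Gamma(F)$ is torsion-free and $\kk(F')/\kk(F)$ is separable. Then any embeddings $\Gamma(F')\to\Gamma(F^*)$ over $\Gamma(F)$ and $\kk(F')\to\kk(F^*)$ over $\kk(F)$ are induced by an embedding $F'\to F^*$ over $F$.
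\item \cite[Theorem~1.5]{kuh10} Over an algebraically maximal field, $v(g(x))$ attains a maximum in $\Gamma\cup\{\infty\}$, for each polynomial $g$ in one variable.
\item \cite{bdjt} For each nontrivial ordered abelian group $A$ there is a nontrivial ordered abelian group $H$ with $A\prec H\oplus A$, ordered lexicographically with $A$ convex.
\end{enumerate}
\end{fact}

For divisible $A$, one may simply take $H=\mathbb Q$ in (4).

\begin{lemma}\label{lem:infty}
In a nontrivially valued tame field of characteristic $\pp$, there is an $\emptyset$-invariant type $p(x)$ implying $v(x)<\Gamma(\U)$.
\end{lemma}
\begin{proof}
Take $H$ with $\Gamma(\U)\prec H\oplus\Gamma(\U)$; it is $\pp$-divisible. The Hahn field $\K(\U)((t^H))$, with the composite valuation, is perfect, henselian and defectless, hence tame. By Fact~\ref{fact:tame}(1) it is an elementary extension of $\U$. Automorphisms of $\U$ extend to it coefficientwise, fixing every $t^h$. Let $p=\tp(t^h/\U)$ for some $h<0$.
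\end{proof}

\begin{lemma}\label{lem:move}
In a tame field of characteristic $\pp$, let $t\in\K(\U)\setminus\K(M)$, let $v(\varepsilon)>\Gamma(\U)$, and let $c$ be a small tuple from $\kk\cup\Gamma$. Then $t\equiv_{Mc}t+\varepsilon$.
\end{lemma}
\begin{proof}
Choose a small $N\supseteq Mt$. Let $\cO'$ be the henselian valuation ring of $\K(\U_1)$ whose maximal ideal is $\m'=\{x\mid v(x)>\Gamma(N)\}$. It contains $\K(N)$. Extend $t$ to a transcendence basis of $\K(N)$ over $\K(M)$. Sending $t$ to $t+\varepsilon$, and fixing $\K(M)$ and the rest of the basis, we obtain an embedding of the field they generate into $\cO'$, congruent to the inclusion modulo $\m'$. It extends, with the same property, to the perfect hull and then, by Hensel's Lemma, to an embedding $j$ of $\K(N)$. This $j$ preserves values and residues.

Let $F'\prec\U_1$ be of small size and contain $Nc$. By Fact~\ref{fact:tame}(2), $j$ extends to an embedding $j'\colon F'\to\U_1$ inducing the identity on $\Gamma(F')$ and $\kk(F')$. By Fact~\ref{fact:tame}(1), its image is an elementary substructure. So $j'$ is elementary, fixes $Mc$, and sends $t$ to $t+\varepsilon$.
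\end{proof}

\begin{thm}[Theorem~\ref{D}]\label{thm:tame}
Let $T$ be the theory of a nontrivially valued tame field of characteristic $\pp>0$. If it is Kaplansky, the first conclusion of Theorem~\ref{C} holds. Otherwise, the type $p$ of Lemma~\ref{lem:infty} is not dominated by any type in a small tuple of variables from $(\kk\cup\Gamma)^\eq$. For $\mathbb F_\pp((\mathbb Q))$, it is not dominated by any type in $\cRV^\eq$ either.
\end{thm}
\begin{proof}
Kaplansky tame fields are benign, so assume that the field is not Kaplansky. Let $f$ be a monic additive polynomial over $\cO(\U)$, of degree $\pp^n$, whose reduction is not surjective on $\kk$. Since $f(x)\in\cO$ implies $x\in\cO$, we have $\cO\not\subseteq f(\K)$.

On the other hand, $\K=f(\K)+\cO$. Indeed, given $y$, use Fact~\ref{fact:tame}(3) to choose $x$ for which $y'=y-f(x)$ has maximal value. If $v(y')<0$, then $z=(y')^{1/\pp^n}$ satisfies $v(y-f(x+z))\ge v(y')/\pp>v(y')$, a contradiction.

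Suppose that $q(y)\cup r(x,y)\vdash p(x)$, with $q$ a type in $(\kk\cup\Gamma)^\eq$ and $r$ over $M$. We may assume that $f$ is defined over $M$. Let $(a,b)\vDash q\cup r$, and let $c$ be a small tuple from $\kk\cup\Gamma$ with $b\subseteq\dcl^\eq(c)$. Then every $a'\equiv_{Mc}a$ realises $p$.

Fix $t\in\K(\U)\setminus\K(M)$. By the two properties of $f$ above, there is $\theta\in\cO$ such that exactly one of $ta$ and $ta+\theta$ lies in $f(\K)$. The element $\varepsilon=\theta/a$ has value above $\Gamma(\U)$. By Lemma~\ref{lem:move}, some $\sigma\in\Aut(\U_1/Mc)$ sends $t+\varepsilon$ to $t$. It sends $ta+\theta$ to $t\sigma(a)$. So $a$ and $\sigma(a)$ disagree on the formula $tx\in f(\K)$, although both realise $p$. This is a contradiction.

Finally, in $\mathbb F_\pp((\mathbb Q))$ the valuation maps the $(\pp-1)$-th powers in $\RV_1^\times$ bijectively onto $\Gamma$. So $\cRV$ is in the definable closure of $\kk\cup\Gamma$, and the same argument applies.
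\end{proof}

\begin{question}
Does the reduction to $\cRV^\eq$ fail in every nontrivially valued tame field of positive characteristic that is not Kaplansky? Does it hold, for $\Inv_\kappa$, in imperfect separably algebraically maximal Kaplansky fields?
\end{question}

\end{document}
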